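\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{nota}[defn]{Notation}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\pp}{{\bf P}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\A}{{\cal A}}
\newcommand{\PP}{{\cal P}}
\newcommand{\tC}{\tilde C}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\proof}{\noindent{\bf Proof:}\,\,}
\newcommand{\qed}{\hfill$\diamond$\par\medskip}

\title{Special subvarieties in Prym loci of arbitrarily large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP_{g,b}$ be the locus of Prym varieties of double covers of smooth curves
of genus $g$ branched at $b$ points. The Coleman--Oort problem for Prym varieties
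asks whether, for large $g$, this locus can generically contain a positive
dimensional special subvariety whose general member is indecomposable. We show
that it does for $b=4,6,8$ and every $g\ge 2$, and for $b=12$ and every odd
$g\ge 3$. For every $p\ge 3$ we also construct a special threefold in $\A_p$ whose
general member is an indecomposable generalized Prym variety in the sense of
Beauville. The examples are families of Prym varieties with a large constant
factor, and we bound the number of branch points in any family of this kind. The
problem for smooth covers with $b=0$ or $b=2$ is not settled here.
\end{abstract}

\section{Introduction}

Let $\pi\colon\tC\to C$ be a double cover of a smooth curve of genus $g$,
branched at $b$ points. Its Prym variety is a polarized abelian variety of
dimension $p=g-1+b/2$. For $b=0,2$ it has a natural principal polarization, and
for $b\ge 4$ the polarization is of type $\delta=(1,\dots,1,2,\dots,2)$, where
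$2$ occurs $g$ times. These varieties form the {\em Prym locus} $\PP_{g,b}$ in
the corresponding moduli space.

The Coleman--Oort conjecture predicts that, in large genus, no special
subvariety of positive dimension is generically contained in the locus of
Jacobians (see \cite{MO}). Colombo, Frediani, Ghigi and Penegini \cite{CFGP}
raised the same problem for $\PP_{g,0}$ and $\PP_{g,2}$. It was extended to an
arbitrary number of branch points in \cite{CF2}, \cite{FG} and \cite{FGM}. One has
to require that the general member of the subvariety be indecomposable as a
polarized abelian variety. Otherwise there are trivial examples, since the
product of two hyperelliptic Jacobians is a Prym variety (\cite{Mu}, \S 7).

Upper bounds for the dimension of such subvarieties were found by Colombo and
Frediani (\cite{CF1}, \cite{CF2}). Examples were found in \cite{CFGP}, \cite{FG}
and \cite{FGM} by computer searches among families of Galois covers of $\pp^1$.
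These searches give finite lists and, as far as we know, no indecomposable
examples of unbounded genus have appeared in the literature. We prove that they
exist, so that the analogue of the Coleman--Oort conjecture for ramified Prym
loci is false.

\begin{thm}\label{main}
The Prym locus $\PP_{g,b}$ generically contains a special subvariety of dimension
$N$, with indecomposable general member, in each of the following cases:

(i) $b=4$ or $b=6$, $g\ge 2$, $N=3$;

(ii) $b=8$, $g\ge 2$, $N=2$;

(iii) $b=12$, $g\ge 3$ odd, $N=1$.

\noindent In each case $\PP_{g,b}$ contains infinitely many indecomposable
polarized abelian varieties with complex multiplication.
\end{thm}

For $b\ge 6$ and $g>0$ the Prym map is an embedding, by a theorem of Naranjo and
Ortega \cite{NO}. So the failure occurs even where the Torelli theorem holds in
its strongest form.

There is also a principally polarized statement, provided that one allows the
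nodal covers introduced by Beauville \cite{Be}.

\begin{thm}\label{principal}
For every $p\ge 3$ the closure of $\PP_{p+1,0}$ in $\A_p$ contains a special
threefold whose general member is indecomposable. This general member is the Prym
variety of an admissible double cover of an irreducible curve with two nodes.
\end{thm}

We stress that theorem \ref{principal} does not answer the question of
\cite{CFGP} in its original form, which concerns smooth covers with $b=0,2$. It
shows that the analogue of the Coleman--Oort conjecture is false for the
indecomposable part of the {\em closed} Prym locus. For Jacobians there is no
such distinction, because an indecomposable limit of Jacobians is a Jacobian.

The construction is elementary. We use the fibre product of two hyperelliptic
curves, as in Mumford's description of hyperelliptic Prym varieties \cite{Mu}. The
first curve is fixed, has large genus and has complex multiplication. The second
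one has small genus and moves in a special family (\S\S\ref{defs},
\ref{examples}). We keep $k$ branch points of the second curve on top of branch
points of the first. For $k\ge2$ the two Jacobians are then glued along points of
order $2$, and this makes the Prym variety indecomposable (\S\S\ref{aux},
\ref{fibre}). The finite group which cuts out the special subvariety acts on the
rational cohomology of the Prym variety, but it need not act on the curve. This
is the difference from the families of Galois covers mentioned above. Theorem
\ref{principal} is proven in \S\ref{ppav}.

Finally, in \S\ref{other} we show that if a non-constant family of Prym varieties
has a constant factor of codimension $m$, then $b\le 4m+2$. The argument follows
the work of Xiao \cite{Xi} and Pirola \cite{Pi} on the irregularity of fibred
surfaces.

\medskip
\noindent{\bf Notation and conventions:} we work over $\C$. For a curve $Y$ we
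write $JY=H^1(Y,{\cal O}_Y)/H^1(Y,\Z)$. A polarized abelian variety is
{\em indecomposable} if it is not a product of two polarized abelian varieties of
positive dimension. This is an open condition, and it holds for the Jacobian of a
smooth curve, whose theta divisor is irreducible. Double covers of $\pp^1$ of
genus $1$ are included among hyperelliptic curves. Pfaffians of lattices are
taken in absolute value.

\section{Special subvarieties and pinned families}\label{defs}

\begin{nota}{\rm
Let $V$ be a symplectic vector space over $\Q$. We denote by $\HH(V)$ the Siegel
space of polarized Hodge structures of weight $1$ on $V$. The tangent space to
$\HH(V)$ at a point is the space of symmetric bilinear forms on $V^{1,0}$. A
lattice $L\subset V$ on which the symplectic form is integral determines a
quotient map $\HH(V)\to\A(L)$ onto the moduli space of polarized abelian
varieties of the type of $L$.}
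\end{nota}

We use the following standard facts (see \cite{MO}, \S\S 3, 4 and \cite{FGP},
\S 3).

\begin{prop}\label{pel}
Let $\Gamma\subset Sp(V)$ be a finite group. The fixed locus $\HH(V)^\Gamma$ is a
connected complex submanifold, and its tangent space is the space of
$\Gamma$-invariant symmetric forms on $V^{1,0}$. Its image in $\A(L)$ is a closed
irreducible subvariety of the same dimension, which is special (of PEL type). The
points with complex multiplication are Zariski dense in this subvariety.
\end{prop}

The group $\Gamma$ is not required to preserve $L$. Indeed, a change of lattice
gives a Hecke correspondence, and these preserve special subvarieties.

We say that an irreducible subvariety $Z$ is {\em generically contained} in
$\PP_{g,b}$ if a dense Zariski open subset of $Z$ is contained in $\PP_{g,b}$.

\begin{defn}\label{pinned}
Let $\{X_u\}_{u\in U}$ be a family of smooth hyperelliptic curves $z^2=f_u(x)$ of
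genus $h\ge1$, where $U$ is smooth and irreducible. Let $G$ be a finite group
acting fibrewise on the family and containing the hyperelliptic involution. Denote
by $T_u\subset\pp^1$ the branch set of $X_u$. We say that the family is
{\em special of dimension $N>0$ and pinned at $S\subset\pp^1$} if:

(P1) $\bigcap_{u\in U}T_u=S$;

(P2) the family has $N$ moduli, and the space of $G$-invariant symmetric forms on
$H^0(X_u,K_{X_u})$ has dimension $N$;

(P3) these forms have no non-zero common null vector.
\end{defn}

Since $N>0$, one has $T_u\ne S$. By (P1), a given point outside $S$ does not
belong to $T_u$ for general $u$.

\section{Examples of pinned families}\label{examples}

The special families below are well known (cf. the list in \cite{FGP}). We check
the conditions of definition \ref{pinned} directly. In each example $U$ is the
open set of parameters for which $f_u$ has simple roots.

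\begin{ex}\label{ex2} Families of genus $1$ and $2$. {\rm For $h=1,2$ consider
$$z^2=x\prod_{j=1}^{2h}(x-t_j)\qquad\mbox{and}\qquad
z^2=x(x-1)\prod_{j=1}^{2h-1}(x-t_j),$$
with $G$ generated by the hyperelliptic involution. Both families contain all
curves of genus $h$, and every symmetric form is invariant. So they are special,
of dimension $1$ if $h=1$ and of dimension $3$ if $h=2$. The first is pinned at
$\{0,\infty\}$ and the second at $\{0,1,\infty\}$.}
\end{ex}

\begin{ex}\label{ex3} A family of genus $3$. {\rm Consider
$$z^2=x(x^2-1)(x^2-s)(x^2-t),$$
with $G$ generated by $\alpha(x,z)=(-x,iz)$. The family is pinned at
$\{0,\infty,\pm1\}$. It has two moduli, because there are only finitely many ways
of sending three branch points of a given curve to $0,1,\infty$. The eigenvalues
of $\alpha$ on $dx/z$, $x\,dx/z$, $x^2dx/z$ are $i,-i,i$. If $\xi_0,\xi_1,\xi_2$
is the dual basis, the invariant symmetric forms are spanned by $\xi_0\xi_1$ and
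$\xi_1\xi_2$. Hence (P2) and (P3) hold with $N=2$.}
\end{ex}

\begin{ex}\label{ex4} A family of genus $4$. {\rm Consider
$$z^2=x(x^4-1)(x^4+tx^2+1),$$
with $G$ generated by $\alpha(x,z)=(-x,iz)$ and $\beta(x,z)=(1/x,iz/x^5)$. The
family is pinned at $\{0,\infty,\pm1,\pm i\}$ and has one modulus. The squares of
$\alpha$ and $\beta$ and their commutator are all equal to the hyperelliptic
involution, so $G$ is the quaternion group of order $8$. Its centre acts on
$H^0(K_{X_t})$ by $\pm1$. Therefore $H^0(K_{X_t})\cong\rho\otimes\C^2$, where
$\rho$ is the irreducible representation of dimension $2$. The only invariant
bilinear form on $\rho$, up to scalars, is symplectic. So the invariant symmetric
forms on $H^0(K_{X_t})$ are the multiples of the tensor product of two symplectic
forms, which is non-degenerate. Hence (P2) and (P3) hold with $N=1$.}
\end{ex}

We next describe the curve that will stay fixed.

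\begin{nota}\label{fixed}{\rm
For $n\ge1$ we denote by $D$ the curve $y^2=x(x^{2n}-1)$. It has genus $n$, and
its branch set is
$$B_n=\{0,\infty\}\cup\{x:\ x^{2n}=1\}.$$
Let $\zeta$ be a primitive $4n$-th root of unity, and let $M$ be the cyclic group
generated by $(x,y)\mapsto(\zeta^2x,\zeta y)$. It contains the hyperelliptic
involution. The eigenvalues of the generator on the forms $x^jdx/y$ are
$\zeta^{2j+1}$, $0\le j<n$. No product of two of them is equal to $1$, so there
is no non-zero $M$-invariant symmetric form on $H^0(D,K_D)$.}
\end{nota}

\section{Auxiliary results on polarized abelian varieties}\label{aux}

For a smooth curve $Y$ we set $\Lambda_Y=H^1(Y,\Z)$ and $V_Y=H^1(Y,\Q)$. Given a
family as in definition \ref{pinned}, we trivialize the cohomology of its fibres
over the universal cover $\tilde U$ of $U$. This gives a period map
$$\tau\colon\tilde U\to\HH(V_X)^G.$$
By (P2), proposition \ref{pel} and Torelli's theorem, the image of $\tau$ contains
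a non-empty open subset of $\HH(V_X)^G$.

\begin{lem}\label{nohom}
Let $\{X_u\}$ be as in definition \ref{pinned}. Then $\Hom(JD,JX_u)=0$ for very
general $u\in U$.
\end{lem}
\proof Let $\phi\colon V_D\to V_X$ be a non-zero linear map. The points of
$\HH(V_X)^G$ at which $\phi$ is a morphism of Hodge structures form a closed
analytic subset. Suppose that this subset is all of $\HH(V_X)^G$. Then the
constant subspace $\phi(V_D^{1,0})\ne0$ is contained in $V_X^{1,0}$ at every point.
Differentiating, we find that it consists of null vectors for every tangent vector
to $\HH(V_X)^G$, contrary to (P3). So the subset is proper, and so is its inverse
image in $\tilde U$. There are only countably many maps $\phi$, and the claim
follows. \qed

\begin{lem}\label{indec}
Let $D$ and $X$ be smooth curves of positive genus with $\Hom(JD,JX)=0$. Let $L$
be a lattice in $V_D\oplus V_X$, polarized by a positive multiple of the
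orthogonal sum of the cup products. Assume that:

(i) $L_D=L\cap V_D$ and $L_X=L\cap V_X$ are sublattices of index at most $2$ of
$\Lambda_D$ and $\Lambda_X$, respectively;

(ii) $L\ne L_D\oplus L_X$.

\noindent Then the polarized abelian variety defined by $L$ is indecomposable.
\end{lem}
\proof A decomposition gives a self-adjoint idempotent $e\ne0,1$ of the Hodge
structure $V_D\oplus V_X$ such that $e(L)\subset L$. There are no non-zero
morphisms between $V_D$ and $V_X$ in either direction, so $e$ preserves both
summands. Hence
$$L_D=eL_D\oplus(1-e)L_D$$
is an orthogonal sum of Hodge substructures.

By (i), the Pfaffian of the cup product of $D$ on $L_D$ is $1$ or $2$. If both
summands were non-zero, one of them would therefore be unimodular. It would then
be a non-zero proper orthogonal direct summand of $\Lambda_D$, and $JD$ would be
decomposable. Thus $e$ restricts to $0$ or to the identity on $V_D$. The same
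holds on $V_X$. It follows that $e$ is the projection onto $V_D$ or onto $V_X$.
Since $e(L)\subset L$, this contradicts (ii). \qed

\section{Fibre products and their Prym varieties}\label{fibre}

\begin{nota}\label{setup}{\rm
Let $\{X_u\}$ be a family of genus $h$, special of dimension $N$ and pinned at a
set $S$ of $k\ge2$ points. Let $D$ be as in notation \ref{fixed}, and assume that
$S$ is a proper subset of $B_n$. After shrinking $U$ we have $T_u\cap B_n=S$ for
every $u$. We drop the index $u$ when no confusion can arise.

Let $\tC$ be the normalization of $D\times_{\pp^1}X$. Since $T\ne B_n$, it is
irreducible, and it is a Galois cover of $\pp^1$ with group $\Z_2\times\Z_2$. We
denote by $\sigma$ the involution $(x,y,z)\mapsto(x,-y,-z)$, and we set
$C=\tC/\langle\sigma\rangle$. The Prym variety $P$ of $\pi\colon\tC\to C$ is
defined by the anti-invariant lattice
$$\Lambda=H^1(\tC,\Z)^-\subset V=H^1(\tC,\Q)^-,$$
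polarized by the cup product. We regard $\Lambda_D$ and $\Lambda_X$ as sublattices
of $\Lambda$ by pull-back.}
\end{nota}

\begin{lem}\label{lattice}
In the situation of notation \ref{setup}:

(i) $C$ has genus $g=n+h+1-k$, and $\pi$ is branched at $b=2k$ points;

(ii) $V=V_D\oplus V_X$ as Hodge structures, and the cup product on $V$ is twice
the orthogonal sum of the cup products of $D$ and $X$;

(iii) $\Lambda\cap V_D=\Lambda_D$ and $\Lambda\cap V_X=\Lambda_X$;

(iv) $\Lambda_D\oplus\Lambda_X$ has index $2^{k-1}$ in $\Lambda$.
\end{lem}
\proof The inertia group of $\tC\to\pp^1$ is generated by $y\mapsto-y$ over
$B_n\setminus S$, by $z\mapsto-z$ over $T\setminus S$, and by $\sigma$ over $S$.
So $\sigma$ has two fixed points over each point of $S$, and no others. The double
cover $C\to\pp^1$ is branched on $(B_n\cup T)\setminus S$, which has $2n+2h+4-2k$
points. This proves (i).

The two characters of the Galois group that are non-trivial on $\sigma$ are those
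corresponding to $D$ and to $X$. Their eigenspaces are orthogonal, and the maps
$\tC\to D$ and $\tC\to X$ have degree $2$. This proves (ii).

The sets $T\setminus S$, $B_n\setminus S$ and $S$ are non-empty, so the double
covers $\tC\to D$, $\tC\to X$ and $\tC\to C$ are all ramified. A ramified double
cover is surjective on fundamental groups, hence the pull-back of the first
cohomology lattice is primitive. Applied to $D$ and $X$, this gives (iii). Applied
to $C$, it shows that $\pi^*H^1(C,\Z)$ is a primitive sublattice, of Pfaffian
$2^g$, of the unimodular lattice $H^1(\tC,\Z)$. Its orthogonal complement
$\Lambda$ therefore has Pfaffian $2^g$ as well. By (ii), the Pfaffian of
$\Lambda_D\oplus\Lambda_X$ is $2^{n+h}=2^{g+k-1}$, and (iv) follows. \qed

The group $\Gamma=M\times G$ acts symplectically on $V=V_D\oplus V_X$, each factor
acting on the corresponding summand. By lemma \ref{lattice} (ii), the period map
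of the family of Prym varieties is
\begin{equation}\label{period}
\tilde U\to\HH(V)^\Gamma,\qquad u\mapsto(\tau_D,\tau(u)),
\end{equation}
where $\tau_D$ is the period point of $D$.

\begin{lem}\label{open}
The manifold $\HH(V)^\Gamma$ has dimension $N$, and the image of (\ref{period})
contains a non-empty open subset of it.
\end{lem}
\proof The group $\Gamma$ contains the element $(-1,1)$. So $H^0(K_D)$ and
$H^0(K_X)$ are orthogonal for every $\Gamma$-invariant symmetric form on
$V^{1,0}$. Such a form vanishes on $H^0(K_D)$, as we saw in notation \ref{fixed}.
By (P2) the invariant forms make up a space of dimension $N$, and the first claim
follows from proposition \ref{pel}. The second holds because $\tau$ has generic
rank $N$. \qed

\begin{prop}\label{general}
In the situation of notation \ref{setup}, the locus $\PP_{n+h+1-k,\,2k}$
generically contains a special subvariety of dimension $N$ whose general member is
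indecomposable.
\end{prop}
\proof Let $Z$ be the image of $\HH(V)^\Gamma$ in $\A(\Lambda)$. By proposition
\ref{pel} and lemma \ref{open}, it is an irreducible special subvariety of
dimension $N$. The morphism $U\to\A(\Lambda)$, $u\mapsto P_u$, takes values in $Z$
and is dominant, again by lemma \ref{open}. Its image is constructible, so it
contains a dense open subset of $Z$. By lemma \ref{lattice} (i), this image lies
in $\PP_{n+h+1-k,\,2k}$.

For very general $u$ we have $\Hom(JD,JX_u)=0$ by lemma \ref{nohom}. Since
$k\ge2$, parts (iii) and (iv) of lemma \ref{lattice} show that lemma \ref{indec}
applies to $\Lambda$. Hence $P_u$ is indecomposable. \qed

\noindent{\bf Proof of theorem \ref{main}:} We apply proposition \ref{general} to
the following data.
$$\begin{array}{c|c|c|c|c|c|c}
\mbox{example}&h&S&n&g&b&N\\ \hline
\ref{ex2}&2&\{0,\infty\}&n\ge1&n+1&4&3\\
\ref{ex2}&2&\{0,1,\infty\}&n\ge1&n&6&3\\
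\ref{ex3}&3&\{0,\infty,\pm1\}&n\ge2&n&8&2\\
\ref{ex4}&4&\{0,\infty,\pm1,\pm i\}&n\ge4\mbox{ even}&n-1&12&1
\end{array}$$
In each row $S$ is a proper subset of $B_n$. The last assertion of the theorem
follows from the density of the points with complex multiplication. \qed

\section{The principally polarized case}\label{ppav}

We recall the following result.

\begin{thm}\label{beau} (Beauville, \cite{Be}, \S\S 3, 6) Let $\tC'$ be an
irreducible nodal curve with an involution $\sigma$. Assume that the fixed points
of $\sigma$ are exactly the nodes, and that $\sigma$ preserves both branches at
each node. Let $p+1\ge2$ be the arithmetic genus of
$C'=\tC'/\langle\sigma\rangle$. Then the identity component $P'$ of the kernel of
the norm map $J\tC'\to JC'$ is an abelian variety of dimension $p$. The
polarization induced by the normalization of $\tC'$ is twice a principal one, and
$P'$ lies in the closure of $\PP_{p+1,0}$ in $\A_p$.
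\end{thm}

The lattice of $P'$ is $H^1(\tC',\Z)^-$.

We now take, in notation \ref{setup}, the family of example \ref{ex2} with $h=2$
and $S=\{0,\infty\}$, and we set $n=p-2$. Then $C$ has genus $p-1$. The fixed
points of $\sigma$ are two points $a_1,a_2$ over $0$ and two points $a_1',a_2'$
over $\infty$. We may label them consistently after replacing $U$ by a connected
finite \'etale cover. Let $\tC'$ be obtained from $\tC$ by identifying $a_j$ with
$a'_j$, for $j=1,2$. Theorem \ref{beau} applies to $\tC'$, and the quotient $C'$
has two nodes and arithmetic genus $p+1$.

Choose a path $\gamma_j$ from $a_j$ to $a_j'$ in $\tC$. Then
$c_j=\gamma_j-\sigma\gamma_j$ is a cycle. For $v\in\Lambda$ we set
$$\epsilon_j(v)=v(c_j)\bmod 2.$$
Changing $\gamma_j$ by a loop $\ell$ changes $v(c_j)$ by $2v(\ell)$, so
$\epsilon_j$ does not depend on the path.

\begin{lem}\label{nodal}
Pull-back to $\tC$ identifies $H^1(\tC',\Z)^-$ with
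$$\Lambda'=\{v\in\Lambda:\ \epsilon_1(v)=\epsilon_2(v)=0\}.$$
The lattice $\Lambda'$ satisfies conditions (i) and (ii) of lemma \ref{indec}.
\end{lem}
\proof We have $H_1(\tC',\Z)=H_1(\tC,\Z)\oplus\Z\gamma_1\oplus\Z\gamma_2$ and
$\sigma\gamma_j=\gamma_j-c_j$. An extension $v'$ of a class $v\in\Lambda$ is
anti-invariant if and only if $v'(\sigma\gamma_j)=-v'(\gamma_j)$ for $j=1,2$, that
is, if and only if $2v'(\gamma_j)=v(c_j)$. This gives the first claim.

Let $c_D\subset D$ be the inverse image of a simple arc from $0$ to $\infty$ which
avoids the other points of $B_n$. It is a simple closed curve. Its complement is
connected, since there are other branch points, so its homology class is
primitive. The image of $\gamma_j$ in $D$ joins the ramification points over $0$
and $\infty$. Every class in $\Lambda_D$ is anti-invariant for the hyperelliptic
involution, so the argument for the independence of the path applies on $D$ too.
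We obtain
$$\epsilon_1(v)=\epsilon_2(v)=v(c_D)\bmod 2\qquad\mbox{for }v\in\Lambda_D.$$
Thus $\epsilon_1$ and $\epsilon_2$ restrict to the same non-zero homomorphism on
$\Lambda_D$. The same is true on $\Lambda_X$. By lemma \ref{lattice} (iii), the
lattices $\Lambda'\cap V_D$ and $\Lambda'\cap V_X$ have index $2$ in $\Lambda_D$
and $\Lambda_X$. This is condition (i).

Choose $v\in\Lambda_D$ and $w\in\Lambda_X$ with $\epsilon_1(v)=\epsilon_1(w)=1$.
Then $v+w\in\Lambda'$ but $v\notin\Lambda'$. This is condition (ii). \qed

\noindent{\bf Proof of theorem \ref{principal}:} By theorem \ref{beau} and lemma
\ref{nodal}, half of the cup product is unimodular on $\Lambda'$, and $P'_u$ is
defined by $\Lambda'$ and by the Hodge structure (\ref{period}). Let $Z'$ be the
image of $\HH(V)^\Gamma$ in $\A(\Lambda')=\A_p$. By proposition \ref{pel} and
lemma \ref{open}, it is a special threefold, and the morphism $u\mapsto P'_u$ maps
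$U$ dominantly to it. Hence $Z'$ lies in the closure of $\PP_{p+1,0}$, and its
general member is of the form $P'_u$. This is indecomposable by lemmas
\ref{nohom}, \ref{indec} and \ref{nodal}. \qed

\section{The other cases}\label{other}

The Prym varieties constructed above have a constant isogeny factor of codimension
$h\le4$. We show that a factor of small codimension forces the number of branch
points to be small, whatever the construction.

\begin{prop}\label{bound}
Consider an irreducible family of double covers of smooth curves of genus $g$,
branched at $b$ points, whose Prym varieties are not all isomorphic. Assume that a
fixed abelian variety $A$ of dimension $p-m$, with $m\ge1$, is a quotient of all of
them. Then $b\le4m+2$.
\end{prop}
\proof Set $q=\dim A=g-1+b/2-m$. If $q\le1$, then $b\le2m+4\le4m+2$. So we assume
that $q\ge2$.

We restrict the family to a curve on which it is not constant, and we make a finite
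base change. We obtain a non-isotrivial fibration $Y\to\Delta$ of a smooth
projective surface, with an involution $\sigma$ over $\Delta$, such that the Prym
variety of the generic fibre maps onto $A$. Composing with
$x\mapsto x-\sigma x$ we get a rational map $a\colon Y\to A$, which is a morphism
because $Y$ is smooth. We have $a\circ\sigma=-a$, and the image of a general fibre
$F$ generates $A$. So $W=a^*H^0(A,\Omega^1_A)$ consists of anti-invariant forms,
has dimension $q$, and restricts injectively to $F$.

Assume first that $a(Y)$ is a surface. Then $W$ generically generates
$\Omega^1_Y|_F$. Fix $0\ne w_0\in W$, and let $W_0$ be the subspace of the forms
$w$ such that $w_0\wedge w$ vanishes as a section of $K_Y|_F$. Then
$0\ne W_0\ne W$, and the wedge product induces a bilinear map
$$W_0\times W/W_0\to H^0(F,K_Y|_F)\cong H^0(F,K_F)$$
which is non-zero on every pair of non-zero vectors. By Hopf's lemma its image
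spans a space of dimension at least $\dim W_0+\dim W/W_0-1=q-1$. The product of two
anti-invariant forms is invariant, and $\sigma$ acts trivially on the normal
bundle of $F$. So the image lies in $H^0(F,K_F)^+$, which has dimension $g$. Hence
$q-1\le g$, that is, $b\le2m+4\le4m+2$.

Assume now that $a(Y)$ is a curve, and let $R$ be its normalization. Then $R$ has
genus at least $q\ge2$, and $F$ maps onto $R$. The curve $R$ has only finitely many
\'etale covers of each degree, and the fibration is not isotrivial. So $F\to R$ is
ramified, and in particular it has degree at least $2$. The Hurwitz formula gives
$$4g-4+b=2g(F)-2\ge2(2q-2)+2=4g-6+2b-4m,$$
that is, $b\le4m+2$. \qed

The bound is attained for $m=1$, and in this case we get a complete answer for the
ramified loci.

\begin{cor}
Let $g\ge2$ and $b\ge4$. The locus $\PP_{g,b}$ generically contains a special curve
whose general member is indecomposable and isogenous to the product of a fixed
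abelian variety and an elliptic curve if and only if $b=4$ or $b=6$.
\end{cor}
\proof The condition is necessary by proposition \ref{bound} with $m=1$.
Conversely, apply proposition \ref{general} to the two families of example
\ref{ex2} with $h=1$, taking $n=g$ for $b=4$ and $n=g+1$ for $b=6$. \qed

We do not know whether special subvarieties with indecomposable general member
exist in unbounded genus for $b=10$ or for $b\ge14$.

\end{document}
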